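\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pr}[1]{\langle #1\rangle}

\title{On strongly coupled cscK metrics on K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the existence problem for strongly coupled pairs of cscK metrics on K\"ahler surfaces of non-negative Kodaira dimension. The classes $(\alpha_0,t\alpha_1)$ admit coupled cscK metrics for all large $t$ if and only if an explicit degree inequality holds on every curve. No stability is assumed. It follows that on a projective surface of non-maximal Picard number every polarization, even a K-unstable one, belongs to a pair of classes with coupled cscK metrics. Finally, on a K3 surface with an automorphism of positive entropy and no periodic curve, we show that these metrics converge to the Green currents as $t\to\infty$, and that the growth of their entropy computes the Lyapunov exponent of the measure of maximal entropy.
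\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide, by intersection numbers alone, when the coupled cscK equations of Datar and Pingali \cite{DP} can be solved at strong coupling on a surface. We fix a compact K\"ahler surface $X$ and two non-proportional K\"ahler classes $\alpha_0,\alpha_1$. For $t>0$, \emph{coupled cscK metrics} in the classes $(\alpha_0,t\alpha_1)$ are pairs $(\omega_0,t\omega_1)$, where $\omega_i\in\alpha_i$ are K\"ahler forms satisfying
\begin{equation}\label{ccsck}
\frac{\omega_0^2}{\alpha_0^2}=\frac{\omega_1^2}{\alpha_1^2},\qquad
S_{\omega_0}=t\,\tr_{\omega_0}\omega_1+\text{constant}.
\end{equation}
The system extends the coupled K\"ahler-Einstein equations of Hultgren and Witt Nystr\"om \cite{HWN}. If $t=0$, or if the classes were proportional, the second equation would be the cscK equation.

Datar and Pingali gave \eqref{ccsck} a moment map interpretation and proved a deformation theorem. Futaki and Shi \cite{FS1,FS2} recently showed that existence implies coercivity of a coupled K-energy and uniform K-stability, and announced that coercivity is also sufficient. These conditions are hard to check. Outside the K\"ahler-Einstein case, the existence and non-existence results that we know of are perturbative or rely on symmetry \cite{DP,SS,Mete}. The same is true of the examples in which a coupling removes an obstruction to the uncoupled equation \cite{Hul,SS}.

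By the Hodge index theorem, the equation $(\alpha_1-x\alpha_0)^2=0$ has two real roots $a>b>0$. Put
$$\eta_+=\frac{\alpha_1-b\alpha_0}{a-b},\qquad \eta_-=\frac{a\alpha_0-\alpha_1}{a-b}.$$
These classes span the two isotropic lines in the plane of $\alpha_0$ and $\alpha_1$. Our main result is a criterion of Nakai--Moishezon type.

\begin{thm}\label{main}
If $X$ has non-negative Kodaira dimension, the following are equivalent.
\begin{enumerate}
\item The system \eqref{ccsck} has a unique solution for every sufficiently large $t$.
\item It has a solution for an unbounded set of $t>0$.
\item The classes $\eta_\pm$ are nef, that is, every curve $Z\subset X$ satisfies
\begin{equation}\label{crit}
b\le \frac{\alpha_1\cdot Z}{\alpha_0\cdot Z}\le a.
\end{equation}
\end{enumerate}
On an arbitrary compact K\"ahler surface, (2) implies (3), and (3) implies (1) provided that $K_X\cdot\eta_\pm\ge0$.
\end{thm}

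Only curves of negative self-intersection can violate \eqref{crit}. The criterion holds, for instance, for ample line bundles pulled back from an abelian surface by a finite map. It fails for suitable classes on any K3 surface containing a $(-2)$-curve. The theorem does not require $\alpha_0$ to be stable, and this has the following consequence.

\begin{cor}\label{universal}
Let $X$ be a projective surface whose Picard number $\rho$ is less than $h^{1,1}(X)$, and let $\alpha_0$ be any ample class. There are K\"ahler classes $\alpha_1$, arbitrarily close to $\alpha_0$, such that $(\alpha_0,t\alpha_1)$ admits unique coupled cscK metrics for all large $t$. If $X$ is any compact K\"ahler surface with $h^{1,1}(X)\ge\rho+2$, the same holds for every K\"ahler class $\alpha_0$.
\end{cor}

This applies to the slope unstable polarizations of Ross and Shu \cite{Ross,Shu} on the square of a curve, which contain no cscK metric. (For a very general curve of genus $g\ge2$, one has $\rho=3$ and $h^{1,1}=2g^2+2$.) When $\alpha_0$ does contain a cscK metric, no lower bound on $t$ is needed.

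\begin{thm}\label{allt}
Suppose that $\alpha_0$ contains a cscK metric and that no non-zero holomorphic vector field on $X$ has a zero. Then \eqref{ccsck} is solvable for all $t>0$ if and only if \eqref{crit} holds, and the solutions are then unique.
\end{thm}

Our last result identifies the limit $t\to\infty$ in a case of independent interest. Let $f$ be an automorphism of a K3 surface with topological entropy $h>0$. The plane spanned by the eigenclasses of $f^*$ with eigenvalues $e^{\pm h}$ meets the K\"ahler cone when $f$ has no periodic curve, as happens on a very general surface of degree $(2,2,2)$ in $(\mathbb P^1)^3$. Take $\alpha_0,\alpha_1$ in this plane. After replacing $f$ by $f^{-1}$ if necessary, $f^*\eta_\pm=e^{\pm h}\eta_\pm$. Let $T_\pm\in\eta_\pm$ be the Green currents and $\mu$ the measure of maximal entropy, with Lyapunov exponents $\pm\lambda$. Let $dV$ be the invariant volume form of mass one.

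\begin{thm}\label{dyn}
In this situation \eqref{ccsck} has a unique solution $(\omega_{0,t},\omega_{1,t})$ for every $t>0$. Put $\nu_t=\omega_{0,t}^2/\alpha_0^2$. As $t\to\infty$,
$$\omega_{0,t}\to T_++T_-,\qquad \omega_{1,t}\to aT_++bT_-,\qquad \nu_t\to\mu$$
weakly, and
$$\lim_{t\to\infty}\frac{1}{\log t}\int_X\log\frac{\nu_t}{dV}\,d\nu_t=\frac23\Big(\frac{2\lambda}{h}-1\Big).$$
\end{thm}

The equations make no reference to $f$, and at $t=0$ their solutions are the Ricci-flat metrics. They therefore give a canonical path from Yau's metrics to the Green currents. The Hausdorff dimension of $\mu$ is $2h/\lambda$ \cite{LY,BPS}, so the limit above also determines this dimension. For an earlier use of Ricci-flat metrics in K3 dynamics, see \cite{FT}.

\begin{rem}
We do not obtain an effective lower bound for $t$ in Theorem \ref{main}. Apart from Theorem \ref{allt}, we also leave open the existence problem on ruled surfaces when $K_X$ is negative on $\eta_+$ or $\eta_-$.
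\end{rem}

The paper is organized as follows. In Section \ref{sec:energy} we split the coupling term of the K-energy into the Monge-Amp\`ere energies of two forms in the classes $\eta_\pm$, and deduce that \eqref{crit} is necessary. These forms are not positive in general. Section \ref{sec:morse} contains the main new tool, an inequality that bounds their energies nonetheless. Sections \ref{sec:large} and \ref{sec:k3} apply it to existence and to dynamics. The appendix proves, for surfaces, that coercivity implies existence. That step is an adaptation of the work of Chen and Cheng \cite{CC}, and we claim no priority for it.

\section{The coupled K-energy on a surface}\label{sec:energy}

We write $dd^c=\sqrt{-1}\partial\overline\partial$. The system \eqref{ccsck} is unchanged when $\omega_0$ is rescaled, so we assume that $\alpha_0^2=1$. Then $a+b=2\alpha_0\cdot\alpha_1$, $ab=\alpha_1^2$, and
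$$\alpha_0=\eta_++\eta_-,\qquad \alpha_1=a\eta_++b\eta_-,\qquad \eta_\pm^2=0,\qquad \eta_+\cdot\eta_-=\tfrac12.$$
By \cite{Buc,Lam}, a real $(1,1)$ class is K\"ahler if it has positive square and is positive on $\alpha_0$ and on all curves. We call this the Nakai--Moishezon criterion. Applied to $\eta_\pm+\vep\alpha_0$, it shows that \eqref{crit} is equivalent to the nefness of $\eta_\pm$.

Fix K\"ahler forms $\beta_i\in\alpha_i$, define $\theta_\pm\in\eta_\pm$ by $\beta_0=\theta_++\theta_-$ and $\beta_1=a\theta_++b\theta_-$, and put $dV=\beta_0^2$.

\subsection{Energy pairings}
A \emph{pair} $x=(\theta,\vp)$ consists of a smooth closed real $(1,1)$ form, called its reference form, and a smooth function. Its curvature is $\omega(x)=\theta+dd^c\vp$. Put
$$D(\vp,\psi;\theta)=-\int_X\vp\,dd^c\psi\wedge\theta,\qquad D(\vp;\theta)=D(\vp,\vp;\theta).$$
For $\theta\ge0$ this is a non-negative symmetric bilinear form in $\vp,\psi$. We use the symmetric trilinear energy pairing (cf.\ \cite{BJ}), given for $x_i=(\theta_i,\vp_i)$ by
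$$\pr{x_0,x_1,x_2}=\sum_{\rm cyclic}\Big(\int_X\vp_0\,\theta_1\wedge\theta_2-D(\vp_0,\vp_1;\theta_2)\Big)+\int_X\vp_0\,dd^c\vp_1\wedge dd^c\vp_2 ,$$
and write $\pr{x^3}=\pr{x,x,x}$. It satisfies $\pr{(0,\psi),y,z}=\int_X\psi\,\omega(y)\wedge\omega(z)$. Replacing $(\theta,\vp)$ by $(\theta+dd^c\chi,\vp-\chi)$ changes any pairing by a constant independent of the potentials.

Functions with $\sup\psi=0$ and $dd^c\psi\ge-C_0\beta_0$ are bounded in $L^1$, and for two of them $dd^c\vp\wedge dd^c\psi$ has bounded total variation. Hence, up to bounded errors, $D(\vp,\psi;\theta)$ depends on $\theta$ only through its class, and is unaffected by adding fixed smooth functions to $\vp$ and $\psi$. We use this to assume, when convenient, that the reference form in a K\"ahler class is K\"ahler.

The letter $\nu$ denotes a smooth positive volume form of mass one. Put
$$\Ent(\nu)=\int_X\log\frac{\nu}{dV}\,d\nu\ge0,\qquad N=N(\nu)=1+\Ent(\nu).$$
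If $[\theta]$ is K\"ahler, Yau's theorem \cite{Yau} gives a unique pair $z=(\theta,\psi)$ with $\omega(z)>0$, $\omega(z)^2=[\theta]^2\nu$ and $\sup\psi=0$. We call it the \emph{Yau pair} of $\nu$. By concavity, it maximizes $\pr{z^3}/(3[\theta]^2)-\int\psi\,d\nu$ among pairs with reference form $\theta$ and K\"ahler curvature. We denote the maximum by $\sE_\nu(\theta)$.

\begin{lem}\label{bounds}
The following estimates hold with constants independent of $\nu$.
\begin{enumerate}
\item If $\sup\psi=0$ and $dd^c\psi\ge-C_0\beta_0$, then $\int|\psi|\,d\nu\le CN$, where $C$ depends only on $C_0$ and $\beta_0$.
\item If $(\theta,\psi)$ is a Yau pair and $\theta>0$, then $D(\psi;\theta)\le[\theta]^2\int|\psi|\,d\nu$.
\item If $\psi,\psi'$ are the potentials of the Yau pairs of $\nu$ in two fixed classes, and $\theta'$ is a fixed closed form, then $D(\psi,\psi';\theta')$ and $\int\psi'(dd^c\psi)^2$ are $O(N)$. So is every pairing formed from these two pairs and fixed pairs.
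\end{enumerate}
\end{lem}

\begin{proof}
Jensen's inequality gives, for any function $U$,
\begin{equation}\label{jensen}
\int_X U\,d\nu\le \Ent(\nu)+\log\int_Xe^U\,dV .
\end{equation}
Taking $U=-\vep\psi$, (1) follows from the positivity of the $\alpha$-invariant \cite{Tian}. For (2), let $\omega=\theta+dd^c\psi$ and note that $D(\psi;\theta+\omega)=\int\psi(\theta^2-\omega^2)$. The first bound in (3) follows by Cauchy--Schwarz. For the second, write $(dd^c\psi)^2=\omega^2-2\theta\wedge dd^c\psi-\theta^2$ and use $\omega^2=[\theta]^2\nu$.
\end{proof}

\subsection{The coupling term}
Let $x_i=(\beta_i,\vp_i)$ have K\"ahler curvature $\omega_i$, and put $\nu=\omega_0^2$. For a closed form $\theta$, define
$$J_\theta(\vp_0)=\pr{(\theta,0),x_0,x_0}-\tfrac23([\theta]\cdot\alpha_0)\pr{x_0^3}.$$
If $\sup\vp_0=0$, then
\begin{equation}\label{JD}
J_\theta=-\tfrac23([\theta]\cdot\alpha_0)\pr{x_0^3}-D(\vp_0;\theta)+O(1).
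\end{equation}
By Chen's formula \cite{Chen}, the K-energy is $\sM=\Ent(\nu)+J_\kappa$, where $\kappa=-\mathrm{Ric}(\beta_0)$. The coupling term is
$$G(\vp_0,\vp_1)=\pr{x_1,x_0,x_0}-\frac{a+b}{3}\pr{x_0^3}-\frac{\pr{x_1^3}}{3ab},$$
and \eqref{ccsck} is the Euler--Lagrange system of the coupled K-energy $\sM+tG$ of \cite{FS1}. For fixed $\vp_0$, the minimum of $G$ over $\vp_1$ is attained at the Yau pair of $\nu$, and equals
$$G(\nu)=J_{\beta_1}(\vp_0)-\sE_\nu(\beta_1).$$
We put $\sM_t(\nu)=\sM+tG(\nu)$. The following is proved in the appendix.

\begin{prop}\label{tool}
Every solution of \eqref{ccsck} minimizes $\sM+tG$. If $\sM_t\ge\delta N-C$ for some $\delta,C>0$, then \eqref{ccsck} has exactly one solution.
\end{prop}

Define pairs $p=(\theta_+,u)$ and $q=(\theta_-,v)$ by $x_0=p+q$ and $x_1=ap+bq$, and put
$$e_+=-\tfrac13\pr{p^3},\qquad e_-=-\tfrac13\pr{q^3}.$$
When $G$ is expanded in $p$ and $q$ the mixed terms cancel, and we obtain
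\begin{equation}\label{split}
G=(a-b)^2\Big(\frac{e_+}{b}+\frac{e_-}{a}\Big).
\end{equation}
This identity holds for any distinct positive numbers $a,b$.

\begin{prop}\label{necessary}
If \eqref{crit} fails, then \eqref{ccsck} has no solution for large $t$.
\end{prop}

\begin{proof}
Suppose that $\eta_+\cdot Z<0$ for a curve $Z$. The case of $\eta_-$ is the same. Let $\sigma$ be a defining section of $Z$ and $l=\log|\sigma|^2$, so that $dd^cl=2\pi[Z]-\Theta$ with $\Theta$ smooth. Choose a smooth convex function $\chi$ with $\chi(y)=0$ for $y\le-1$ and $\chi(y)=y$ for $y\ge1$. For $\tau\ge1$, the function $w=\chi(l+\tau)-\tau$ is smooth and bounded in $L^1$, and
$$|w|\le\tau+C,\qquad -C\beta_0\le dd^cw\le Ce^\tau\beta_0 .$$
Define $\tilde w$ in the same way from the primitive of $(\chi')^2$ vanishing near $-\infty$. Then $\tilde w-w=O(1)$ and $\tilde w=-\tau$ near $Z$, so that
$$D(w;\theta_+)=-\int_X\tilde w\,dd^cl\wedge\theta_+=2\pi\tau\,\eta_+\cdot Z+O(1).$$
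Take $u=\delta w$ and $v=0$. For small $\delta>0$ independent of $\tau$, both $\omega_i$ are K\"ahler, and
$$\pr{p^3}=3\delta\int_Xw\,\theta_+^2-3\delta^2D(w;\theta_+)+\delta^3\int_Xw(dd^cw)^2\ge\big(6\pi\delta^2|\eta_+\cdot Z|-C\delta^3\big)\tau-C.$$
Fixing $\delta$ small, \eqref{split} gives $G\le-c\tau+C$ with $c>0$. The bounds on $w$ and $dd^cw$ give $\sM\le C\tau$. So $\sM+tG$ is unbounded below for large $t$, and Proposition \ref{tool} applies.
\end{proof}

\section{A Morse-type inequality for the energy}\label{sec:morse}

The next lemma shows that the variational characterization of $\sE_\nu$ remains valid for potentials that are merely subharmonic for some K\"ahler metric. The idea of differentiating while adding a K\"ahler form is borrowed from Witt Nystr\"om's proof of the transcendental Morse inequality on projective manifolds \cite{WN}. The approximate envelopes are those of Berman \cite{Ber}.

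\begin{lem}\label{morse}
Let $z=(\theta,\psi)$ be a pair with $[\theta]$ K\"ahler, and suppose that $\omega(z)\wedge\Omega\ge0$ for some K\"ahler form $\Omega$. Then for every $\nu$,
$$\frac{\pr{z^3}}{3[\theta]^2}-\int_X\psi\,d\nu\le\sE_\nu(\theta).$$
\end{lem}

\begin{proof}
Put $\chi_s=\omega(z)+s\Omega$ and fix $s_1>0$ with $\chi_{s_1}>0$. For $k\ge1$ and $s\in[0,s_1]$, the Aubin--Yau theorem gives $w_s$, smooth in $s$, with
$$(\chi_s+dd^cw_s)^2=e^{kw_s}\Omega^2,\qquad \chi_s+dd^cw_s>0.$$
By the maximum principle, $w_s\le C/k$ for all $s$ and $|w_{s_1}|\le C/k$. Here and below $C$ is independent of $k$. Consider
$$H(s)=\tfrac13\pr{(\chi_s,w_s)^3}-\frac1k\int_Xe^{kw_s}\Omega^2 .$$
The second term is $O(1/k)$, and $H(s_1)\ge-C/k$. The terms containing $\partial_sw_s$ cancel by the equation, so
$$H'(s)=\int_Xw_s\big(\chi_s+(\chi_s+dd^cw_s)\big)\wedge\Omega\le C/k,$$
because the measure in this integral is positive and has bounded mass. Therefore $H(0)\ge-C/k$. The pair $z'=(\theta,\psi+w_0)$ has K\"ahler curvature, and
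$$\pr{z'^3}-\pr{z^3}=\pr{(\chi_0,w_0)^3}\ge-C/k.$$
Since also $w_0\le C/k$, the left side of the asserted inequality is at most $\sE_\nu(\theta)+C/k$. Let $k\to\infty$.
\end{proof}

\emph{From now on, except in the appendix, we assume that $\eta_\pm$ are nef.} Then $A\eta_++B\eta_-$ is K\"ahler, with square $AB$, for all $A,B>0$. We write $\sE(A,B)=\sE_\nu(A\theta_++B\theta_-)$.

Given two non-proportional points $(A_i,B_i)$ of the open quadrant, there are unique pairs $p=(\theta_+,u)$ and $q=(\theta_-,v)$ for which both $A_ip+B_iq$ are Yau pairs of $\nu$. We say that $(p,q)$ is \emph{adapted} to $\nu$ at these points. Unless stated otherwise the points are $(1,1)$ and $(a,b)$, so that \eqref{split} computes $G(\nu)$. For $A,B>0$, put
\begin{equation}\label{L}
\sL(A,B)=\frac{\pr{(Ap+Bq)^3}}{3AB}-\int_X(Au+Bv)\,d\nu=A\ell_++B\ell_--\frac{A^2}{B}e_+-\frac{B^2}{A}e_-,
\end{equation}
where $\ell_+=\pr{p,p,q}-\int u\,d\nu$ and $\ell_-=\pr{p,q,q}-\int v\,d\nu$.

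\begin{prop}\label{compare}
If $(p,q)$ is adapted to $\nu$ at any two points, then $\sL(A,B)\le\sE(A,B)$ for all $A,B>0$, with equality at the two points.
\end{prop}

\begin{proof}
Rescale the two K\"ahler forms $\omega(A_ip+B_iq)$ to get $\omega,\omega'$ with $\omega^2=\omega'^2$, and put $\Omega=\omega+\omega'$. Then $\omega\wedge\Omega=\omega'\wedge\Omega=\frac12\Omega^2$. The form $\omega(Ap+Bq)$ is a linear combination of $\omega$ and $\omega'$, so its product with $\Omega$ is a constant multiple of $\Omega^2$. The constant is positive because the class is K\"ahler. Now apply Lemma \ref{morse}. The case of equality is the definition of $\sE$.
\end{proof}

\begin{cor}\label{lower}
Fix the two points. For each $\vep>0$ there is $C_\vep$ such that $e_\pm\ge-\vep N-C_\vep$ for all $\nu$. In particular, $G(\nu)$ satisfies a lower bound of the same form.
\end{cor}

\begin{proof}
By Lemma \ref{bounds}(3), $\ell_\pm$ and $e_\pm$ are $O(N)$. For $0<s\le1$ let $z=(\theta_++s\theta_-,\psi)$ be the Yau pair. Since $\psi\le0$ and the energy is monotone, $\pr{z^3}\le C_s$. Lemma \ref{bounds}(1) therefore gives $\sE(1,s)\le CN+C_s$, with $C$ independent of $s$. The inequality $\sL(1,s)\le\sE(1,s)$ now gives $-e_+\le s(CN+C_s)$. The argument for $e_-$ is symmetric.
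\end{proof}

\begin{proof}[Proof of Theorem \ref{allt}]
Necessity is Proposition \ref{necessary}. Conversely, the hypotheses imply that $\mathrm{Aut}_0(X)$ is compact, so $\sM\ge\delta J_{\beta_0}-C$ for some $\delta>0$ by \cite{BDL}. Since $\sM=\Ent+J_\kappa$ and $|J_\kappa|\le C(J_{\beta_0}+1)$, we get $\sM\ge\delta'N-C$ with $\delta'>0$. By Corollary \ref{lower}, $\sM_t\ge\frac12\delta'N-C_t$ for every $t>0$. Apply Proposition \ref{tool}.
\end{proof}

\section{Existence at strong coupling}\label{sec:large}

The K-energy can be unbounded below only because of the term $J_\kappa$. We show that this term is harmless wherever $G$ is small.

\begin{prop}\label{key}
Suppose that $K_X\cdot\eta_\pm\ge0$. Along any sequence of volume forms with $N\to\infty$ and $\limsup G/N\le0$, we have $\liminf J_\kappa/N\ge0$.
\end{prop}

\begin{proof}
By \eqref{split} and Corollary \ref{lower}, $e_\pm=o(N)$. Let $(\beta_0,\vp_0)$ be the Yau pair of $\nu$, with curvature $\omega_0$. By Lemma \ref{bounds} we may pass to a subsequence and define classes $\xi,r\in H^{1,1}(X,\RR)$ by
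$$\xi\cdot[\theta]=\lim J_\theta(\vp_0)/N,\qquad r\cdot[\theta]=\lim D(\vp_0;\theta)/N .$$
We must show that $\xi\cdot K_X\ge0$. Apply \eqref{split} and Corollary \ref{lower} with $(a,b)$ replaced by any $(A,B)$, $A\ne B$. Since $\sE(A,B)$ is bounded below independently of $\nu$, we get $\xi\cdot(A\eta_++B\eta_-)\ge0$. Hence $\xi\cdot\eta_\pm\ge0$.

It is therefore enough to prove that $\xi$ lies in the plane spanned by $\eta_\pm$, for it is then a non-negative combination of them. By \eqref{JD}, $\xi+r$ is a multiple of $\alpha_0$. So we must show that $r$ lies in this plane.

\smallskip
\emph{Step 1. Splitting the potential.} Fix $s\in(0,1)$. Let
$$z_+=(\theta_++s\theta_-,\psi_+),\qquad z_-=(s\theta_++\theta_-,\psi_-)$$
be the Yau pairs of $\nu$. Put $\vp'=(\psi_++\psi_-)/(1+s)$, $\omega'=\beta_0+dd^c\vp'>0$ and $w=\vp_0-\vp'$. We claim that
\begin{equation}\label{close}
D(w;\beta_0)=o(N).
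\end{equation}
Let $(p',q')$ be adapted to $\nu$ at $(1,s)$ and $(s,1)$, with associated $\sL'$ and $e'_\pm$. Then $p'+q'=(\beta_0,\vp')$. From \eqref{L},
$$(1+s)\sL(1,1)-\sL(1,s)-\sL(s,1)=k_s(e_++e_-),\qquad k_s=\frac{(1-s)^2(1+s)}{s},$$
and likewise for $\sL'$. At $(1,s)$ and $(s,1)$ we have $\sL\le\sE=\sL'$. Subtracting the two identities and using Corollary \ref{lower},
$$(1+s)\big(\sL(1,1)-\sL'(1,1)\big)\le k_s(e_++e_--e_+'-e_-')\le o(N).$$
On the other hand,
$$\sL(1,1)-\sL'(1,1)=\frac13\int_Xw\,(\omega'^2+\omega'\wedge\omega_0-2\omega_0^2)=\frac13D(w;2\omega_0+\omega').$$
Thus $D(w;\omega_0+\omega')=o(N)$. Integration by parts gives
\begin{equation}\label{parts}
D(w;\beta_0)=D(w;\omega_0)-D(w,\vp_0;\omega_0-\omega').
\end{equation}
By Cauchy--Schwarz, the last term has absolute value at most $D(w;\omega_0+\omega')^{1/2}D(\vp_0;\omega_0+\omega')^{1/2}$. Lemma \ref{bounds}(3) shows that
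$$D(\vp_0;\omega_0+\omega')=2D(\vp_0;\beta_0)-\int_X(\vp_0+\vp')(dd^c\vp_0)^2=O(N),$$
and \eqref{close} follows.

Pass to a diagonal subsequence such that, for each $s=1/2,1/3,\dots$, the limits
$$r^s_\pm\cdot[\theta]=\lim D(\psi_\pm;\theta)/N,\qquad r^s_0\cdot[\theta]=\lim D(\psi_+,\psi_-;\theta)/N$$
exist. By \eqref{close},
\begin{equation}\label{rsum}
(1+s)^2r=r_+^s+2r_0^s+r_-^s .
\end{equation}

\emph{Step 2. The cross term disappears.} Clearly $r_\pm^s$ are non-negative on the K\"ahler cone. So is $r_0^s$, since for $\theta>0$,
$$D(\psi_+,\psi_-;\theta)=\int_X|\psi_+|\,\omega(z_-)\wedge\theta+O(1).$$
For such classes, the degree against $\alpha_0$ controls the norm. By \eqref{rsum}, all three classes are therefore bounded independently of $s$.

The class $\eta_++s\eta_-$ has square $s$. The constant in Lemma \ref{bounds}(1) for $\psi_\pm$ is independent of $s$, and a change of reference form costs only $O(1)$ for fixed $s$. Hence Lemma \ref{bounds}(2) gives
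\begin{equation}\label{small}
r_+^s\cdot(\eta_++s\eta_-)\le Cs,\qquad r_-^s\cdot(s\eta_++\eta_-)\le Cs .
\end{equation}
By Cauchy--Schwarz, $r_0^s$ has degree $O(\sqrt s)$ against each of these two K\"ahler classes, hence against $\alpha_0$. Thus $r_0^s\to0$ as $s\to0$. Along a subsequence, $r^s_\pm\to r_\pm$. These classes are non-negative on the K\"ahler cone, and
$$r=r_++r_-,\qquad r_+\cdot\eta_+=r_-\cdot\eta_-=0 .$$

\emph{Step 3. The classes $r_\pm$ are nef.} Let $Z$ be a curve, with $l$ and $\Theta$ as in the proof of Proposition \ref{necessary}, and $\sup l=0$. Write $\omega=\omega(z_+)=\theta+dd^c\psi$ with $\theta$ a fixed K\"ahler form and $\sup\psi=0$. By the Poincar\'e--Lelong formula,
$$\int_X\psi\,(\theta+\omega)\wedge\Theta=2\pi\int_Z\psi\,(\theta+\omega)-\int_Xl\,(\omega^2-\theta^2)\le s\int_X|l|\,d\nu\le C_ZsN,$$
where we applied Lemma \ref{bounds}(1) to $l$. The left side is $-D(\psi_+;\Theta)+O(1)$. Hence $r_+^s\cdot Z\ge-C_Zs$, and $r_+\cdot Z\ge0$.

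Let $y$ be the least non-negative number for which $\gamma=r_++y\alpha_0$ is nef. If $y>0$, then $\gamma$ is positive on $\alpha_0$ and on all curves, and $\gamma^2=\gamma\cdot r_++y\gamma\cdot\alpha_0>0$. So $\gamma$ is K\"ahler, contradicting the choice of $y$. Thus $r_+$ is nef.

Since $r_+\cdot\eta_+=0$, the Hodge index theorem shows that $r_+$ is a multiple of $\eta_+$. In the same way $r_-$ is a multiple of $\eta_-$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Trivially (1) implies (2), and (2) implies (3) by Proposition \ref{necessary}. Assume (3). If the Kodaira dimension is non-negative, a multiple of $K_X$ is effective, so $K_X\cdot\eta_\pm\ge0$. By Proposition \ref{tool}, it is enough to show that $\sM_t-N/2$ is bounded below for every large $t$.

Suppose that this fails for an unbounded set of $t$. For each such $t$ there is a sequence along which $N/2+J_\kappa+tG\to-\infty$. Since $J_\kappa$ and $G$ are $O(N)$, we have $N\to\infty$ along it. Using Corollary \ref{lower}, choose a member of the sequence with
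$$N\ge t,\qquad G\ge-N/t^2,\qquad J_\kappa+tG\le-N/2 .$$
It satisfies $G\le CN/t$ and $J_\kappa\le(1/t-1/2)N$. Letting $t\to\infty$ contradicts Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
In both cases $h^{1,1}>\rho$, so $p_g>0$ by the Lefschetz $(1,1)$ theorem, and the Kodaira dimension is non-negative. In both cases there is also a non-zero class $\gamma\in H^{1,1}(X,\RR)$ orthogonal to $\alpha_0$ and to the N\'eron--Severi group. By the Hodge index theorem we may normalize $\gamma^2=-1$. For $0<\vep<1$, the class $\alpha_1=\alpha_0+\vep\gamma$ is K\"ahler by the Nakai--Moishezon criterion. Here $a=1+\vep$ and $b=1-\vep$, while the ratio in \eqref{crit} equals $1$ for every curve. Apply Theorem \ref{main}.
\end{proof}

\section{The strong coupling limit on a K3 surface}\label{sec:k3}

We prove Theorem \ref{dyn}. We use the following facts from \cite{Can,DS} (see also \cite{FT}). The classes $\eta_\pm$ are nef. The currents $T_\pm$ are positive, have continuous potentials, and satisfy $f^*T_\pm=e^{\pm h}T_\pm$ and $T_\pm^2=0$. With $T=T_++T_-$, the measure $\mu=T^2$ is invariant and ergodic, and $\lambda>0$.

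Take $\beta_0$ Ricci-flat. Then $\sM=\Ent$, and $|\det Df|=1$ with respect to $\beta_0$. Existence and uniqueness for all $t$ follow from Theorem \ref{allt}.

\subsection{An interpolation inequality}
In this section we use $T_\pm$ as reference forms in place of $\theta_\pm$. The potentials are then differences of continuous quasi-plurisubharmonic functions, and all pairings and integrations by parts make sense by Bedford--Taylor theory. The change adds a constant to $G$, and adds the same term to $\sL(A,B)$ and $\sE(A,B)$. So \eqref{split} and Proposition \ref{compare} remain valid.

If $\omega=AT_++BT_-+dd^c\psi$ is K\"ahler with normalized volume form $\nu$, and $\sup\psi=0$, then
\begin{equation}\label{ED}
\sE_\nu(A,B)=\frac{D(\psi;AT_++BT_-+2\omega)}{3AB},\qquad 0\le\sE_\nu(A,B)\le\int_X|\psi|\,d\nu .
\end{equation}

\begin{prop}\label{interp}
For every $\nu$ we have $G(\nu)\ge0$, and for all $R\ge1$,
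$$\sE_\nu(1,1)+\sE_\nu(a,b)\le C\big(N/R+R^2G(\nu)\big).$$
\end{prop}

\begin{proof}
By \eqref{ED} and Lemma \ref{bounds}(1), $\sE_\nu(A,B)\le CN$ on compact subsets of the open quadrant. The function $\sE_\nu$ is homogeneous of degree one, and
$$\sE_\nu(e^hA,e^{-h}B)=\sE_{f_*\nu}(A,B),\qquad N(f_*\nu)=N(\nu).$$
It follows that $\sE_\nu(A,B)\le CN\sqrt{AB}$ on the whole quadrant. By Proposition \ref{compare} the same bound holds for $\sL$. Letting $B\to0$ or $A\to0$ in \eqref{L} gives $e_\pm\ge0$, hence $G\ge0$. Adding the bounds for $\sL(RA,B/R)$ and $\sL(A/R,RB)$ gives
$$(R+R^{-1})(A\ell_++B\ell_-)\le CN\sqrt{AB}+(R^3+R^{-3})\Big(\frac{A^2}{B}e_++\frac{B^2}{A}e_-\Big).$$
At $(A,B)=(1,1)$ and $(a,b)$ we have $\sE=\sL\le A\ell_++B\ell_-$. The result follows from \eqref{split}.
\end{proof}

Let $\omega_0=T+dd^c\vp_0$ have volume form $\nu$. Then $\nu-\mu=dd^c\vp_0\wedge(\omega_0+T)$. The mass of $f^{j*}\beta_0\wedge(\omega_0+T)$ is $e^{jh}+e^{-jh}$. By Cauchy--Schwarz and \eqref{ED}, every smooth function $\chi$ therefore satisfies
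\begin{equation}\label{equi}
\Big|\int_X\chi\circ f^j\,d\nu-\int_X\chi\,d\mu\Big|\le C\|d\chi\|_\infty\,e^{|j|h/2}\,\sE_\nu(1,1)^{1/2},\qquad j\in\mathbb Z .
\end{equation}

\subsection{The Lyapunov exponent}
Let $\|\cdot\|$ be the Hilbert--Schmidt norm with respect to $\beta_0$. Put $\beta^{(k)}=f^{k*}\beta_0$ and $U_k(x)=\log\|Df^{2k}(f^{-k}x)\|^2$. Then $\log2\le U_k\le Ck$ for $k\ge1$, and
\begin{equation}\label{U}
e^{U_k}dV=2\beta^{(k)}\wedge\beta^{(-k)},\qquad \int_Xe^{U_k}dV=e^{2kh}+e^{-2kh}.
\end{equation}
The proof of the next lemma uses the avalanche principle of Goldstein and Schlag \cite{GS}, in an elementary form.

\begin{lem}\label{lyap}
Consider a sequence of integers $k\to\infty$ and volume forms $\nu$ with $\sE_\nu(1,1)\le e^{-kh+o(k)}$. Then $\int U_k\,d\nu=4k\lambda+o(k)$.
\end{lem}

\begin{proof}
The functions $\chi_m=(m^{-1}\log\|Df^m\|-\lambda)^2$ are smooth and uniformly bounded, and $\|d\chi_m\|_\infty\le e^{C_0m}$ for some $C_0$. By Kingman's theorem, $\int\chi_m\,d\mu\to0$. Fix $0<\vep<1/4$, choose $0<\delta<\vep$ with $2C_0\delta<\vep h/4$, and let $m=\lfloor\delta k\rfloor$. By \eqref{equi}, the $\nu$-integrals of $\chi_m\circ f^j$ and $\chi_{2m}\circ f^j$ tend to zero, uniformly for $|j|\le(1-\vep)k$.

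Put $n=\lfloor2(1-\vep)/\delta\rfloor$, which is independent of $k$. For $0\le i<n$ let $j_i=-\lfloor(1-\vep)k\rfloor+im$ and $M_i=Df^m(f^{j_i}x)$. On a set of $x$ whose $\nu$-measure tends to one, we have uniformly
$$\log\|M_i\|=m\lambda+o(k),\qquad \log\|M_{i+1}M_i\|=2m\lambda+o(k).$$
Since $|\det M_i|=1$, the map $M_i/\|M_i\|$ is within $e^{-2m\lambda+o(k)}$ of a map $R_i$ of rank one and norm one. The second estimate gives $\|R_{i+1}R_i\|=e^{o(k)}$. For such maps, $\|R_{n-1}\cdots R_0\|=\prod_i\|R_{i+1}R_i\|$. As $\lambda>0$, we conclude that
$$\log\|M_{n-1}\cdots M_0\|=nm\lambda+o(k).$$
This product accounts for all but $3\vep k+O(1)$ of the $2k$ factors of $Df^{2k}(f^{-k}x)$. Both $Df$ and $Df^{-1}$ are bounded, so $|U_k-4k\lambda|\le C\vep k+o(k)$ on our set. Since $U_k=O(k)$ everywhere and $\vep$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dyn}]
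For large $t$ let $k=\lfloor\log t/(3h)\rfloor$ and $\Lambda=e^{kh}$, so that $\Lambda^3$ is comparable to $t$.

We first construct a competitor. Write $\beta_0=T+dd^c\phi$ with $\phi$ continuous. The pair $z_{\pm k}=(\Lambda^{\pm1}T_++\Lambda^{\mp1}T_-,\phi\circ f^{\pm k})$ has curvature $\beta^{(\pm k)}$. Define
$$p=(T_+,u)=\frac{\Lambda z_k-\Lambda^{-1}z_{-k}}{\Lambda^2-\Lambda^{-2}},\qquad q=(T_-,v)=\frac{\Lambda z_{-k}-\Lambda^{-1}z_k}{\Lambda^2-\Lambda^{-2}}.$$
For large $k$, both $p+q$ and $ap+bq$ are positive combinations of $z_{\pm k}$, so they have K\"ahler curvature. We have $|u|+|v|\le C/\Lambda$.

The form $P=\omega(p)$ is a difference of two K\"ahler forms whose sum has class $O(1)\eta_++O(\Lambda^{-2})\eta_-$. Hence $T_+\wedge P$ and $P^2$ have total variation $O(\Lambda^{-2})$, and
$$\pr{p^3}=\int_Xu\,(T_+\wedge P+P^2)=O(\Lambda^{-3}).$$
The same holds for $q$. Let
$$\nu'=\omega(p+q)^2=\frac{(2+e^{U_k})\,dV}{(\Lambda+\Lambda^{-1})^2}\le2\Lambda^{-2}e^{U_k}dV .$$
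By \eqref{split}, $tG(\nu')\le C$. By \eqref{ED}, $\sE_{\nu'}(1,1)\le C/\Lambda$. Since $\nu_t$ minimizes $\sM_t$, Lemma \ref{lyap} gives
\begin{equation}\label{upper}
\Ent(\nu_t)+tG(\nu_t)\le\int_XU_k\,d\nu'-2kh+C=(4\lambda-2h)k+o(k).
\end{equation}

Now apply Proposition \ref{interp} with $R=\Lambda$. By \eqref{upper},
\begin{equation}\label{decay}
\sE_{\nu_t}(1,1)+\sE_{\nu_t}(a,b)\le Cke^{-kh}.
\end{equation}
So Lemma \ref{lyap} applies to $\nu_t$ as well. From \eqref{jensen} and \eqref{U},
$$\Ent(\nu_t)\ge\int_XU_k\,d\nu_t-\log(\Lambda^2+\Lambda^{-2})=(4\lambda-2h)k+o(k).$$
Together with \eqref{upper} and $G\ge0$, this proves that $\Ent(\nu_t)/\log t\to(4\lambda-2h)/(3h)$.

By \eqref{equi} and \eqref{decay}, $\nu_t\to\mu$. Finally, write $\omega_{0,t}=T+dd^c\vp_t$. As in \eqref{parts},
$$D(\vp_t;\beta_0)=D(\vp_t;T)+D(\vp_t,\phi;\omega_{0,t}-T).$$
Here $D(\vp_t;\omega_{0,t}+T)\to0$ by \eqref{ED} and \eqref{decay}, while $D(\phi;\omega_{0,t}+T)\le C\|\phi\|_\infty$. Thus $D(\vp_t;\beta_0)\to0$, and $\omega_{0,t}\to T$. The same argument in the class $\alpha_1$ gives $\omega_{1,t}\to aT_++bT_-$.
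\end{proof}

\appendix
\section{Coercivity and existence}

We prove Proposition \ref{tool}, in the notation of Section \ref{sec:energy}. Since $|J_\kappa|\le C(J_{\beta_0}+1)$ and $J_{\beta_0}\ge0$, we have $\sM+cJ_{\beta_0}\ge N-C$ for large $c$. For large $c$, the twisted equation $S_{\omega_0}=c\,\tr_{\omega_0}\beta_0+\text{constant}$ has a solution by \cite{Has}, and it is unique by \cite{BB}. Fix such a $c$. For $s\in[0,1]$, the functional
$$\sF_s=\sM+stG+(1-s)cJ_{\beta_0}$$
is critical at the solutions of
\begin{equation}\label{path}
\omega_1^2=ab\,\omega_0^2,\qquad S_{\omega_0}=\tr_{\omega_0}\big(st\,\omega_1+(1-s)c\,\beta_0\big)+\text{constant}.
\end{equation}

\subsection*{Solutions are minimizers}
For $s=1$ this is proved in \cite{FS1}, and the argument is the same for all $s$. Join a solution to any other $(\vp_0,\vp_1)$ by weak geodesics in the two classes. Along them, $\pr{x_0^3}$ and $\pr{x_1^3}$ are affine. The terms $\pr{x_1,x_0,x_0}$ and $\pr{(\beta_0,0),x_0,x_0}$ are convex, because their $dd^c$ in complexified time is the fibre integral of a product of positive currents. By \cite{BB}, $\sM$ is convex, and its initial slope is at least its first variation. So $\sF_s$ is convex with non-negative initial slope.

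From now on assume that $\sM_t\ge\delta N-C$. Then $\sF_s\ge\min(\delta,1)N-C$ for all $s$. Consequently, all solutions of \eqref{path} have uniformly bounded entropy.

\subsection*{A priori estimates}
Write $\omega_0^2=e^FdV$ and normalize $\sup\vp_i=0$. We use the following result of Chen and Cheng \cite[Theorem 2.3]{CC}. Suppose that $S_{\omega_0}=\tr_{\omega_0}\chi+R$, where $\chi=\chi_0+dd^cg\ge0$ and $\sup g=0$. If $p$ exceeds a dimensional constant and $1\le p'<p$, then $\|F+g\|_{W^{1,2p'}}$ is bounded in terms of $p$, $p'$, $\beta_0$, the entropy, $\int e^{-pg}dV$, $\|R\|_\infty$ and $\|\chi_0\|_\infty$.

Take $g=st\vp_1$. By Lemma \ref{bounds}, $\vp_1$ has bounded energy. Hence $\int e^{-p\vp_1}dV\le C_p$ for every $p$, by the uniform Skoda estimate \cite[Proposition 1.4]{BBEGZ}. Thus $F+st\vp_1$ is bounded in $W^{1,p}$ for every $p$, and in $L^\infty$. It follows that $e^F$ is bounded in $L^2$. By Ko\l odziej's theorem \cite{Kol}, $\vp_0$ and $\vp_1$ are bounded, and so is $F$.

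Next write $\omega_1^2=e^{F_1}\beta_1^2$. Then $F_1=H-st\vp_1$, with $H$ bounded in every $W^{1,p}$. The function $\tau=\tr_{\beta_1}\omega_1$ has a positive lower bound, and $\tr_{\omega_1}\beta_1=e^{-F_1}\tau$. For a large constant $B$, the Aubin--Yau inequality shows that $w=\log\tau-B\vp_1$ satisfies
$$\Delta_{\omega_1}w\ge\tau^{-1}\Delta_{\beta_1}F_1+e^{-F_1}\tau-C .$$
Multiply by $e^{pw}\omega_1^2$, with $p\ge2$, and integrate. With unmarked norms and volume elements taken with respect to $\beta_1$,
$$p\int e^{pw}|\partial w|^2_{\omega_1}\,\omega_1^2+\int e^{pw}\tau\le C\int e^{pw}-\int e^{(p-1)w+F_1-B\vp_1}\Delta_{\beta_1}F_1 .$$
Integrate the last term by parts, and absorb the part containing $\partial w$ by means of $|\partial w|^2\le\tau|\partial w|^2_{\omega_1}$. Since $e^w$ is comparable to $\tau$, we obtain
$$\int\tau^{p+1}\le C_p\int\Big(\tau^p+\tau^{p-1}\big(|\partial H|^2+|\partial\vp_1|^2\big)\Big).$$
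By Young's inequality, $\int\tau^{p+1}\le C_p(1+\int|\partial\vp_1|^{p+1})$. As $\vp_1$ is bounded, the Gagliardo--Nirenberg and Calder\'on--Zygmund inequalities give $\int|\partial\vp_1|^{p+1}\le C_p(1+\int\tau^{(p+1)/2})$. Hence $\tau$ is bounded in every $L^p$, and $\vp_1$, $F$ and $F_1$ are bounded in every $W^{1,p}$.

By Chen and He \cite{CH}, a $W^{1,p}$ bound on the logarithm of the density in the Monge-Amp\`ere equation, with $p>4$, gives a $W^{3,p}$ bound on the solution. So both $\omega_i$ are uniformly positive and bounded in $C^\gamma$ for some $\gamma>0$. The second equation in \eqref{path} reads
$$\Delta_{\omega_0}(F+st\vp_1)=-\tr_{\omega_0}\big(\kappa+st\beta_1+(1-s)c\beta_0\big)+\text{constant}.$$
Schauder estimates, applied alternately to this equation and to the two Monge-Amp\`ere equations, now bound all derivatives. The set of solutions of \eqref{path} with $s\in[0,1]$ is therefore compact.

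\subsection*{Non-degeneracy}
The first equation in \eqref{path} determines $\vp_1\in C^{4,\gamma}$, up to a constant, as a smooth function of $\vp_0\in C^{4,\gamma}$. The linearization of the second equation in $\vp_0$ is then $-\Delta_{\omega_0}^2$ plus a compact operator, so it is Fredholm of index zero.

Let $\psi$ be a variation of $\vp_0$, and $\psi_1$ the induced variation of $\vp_1$. Let $V_0$ and $V_1$ be the $(1,0)$-gradients of $\psi$ and $\psi_1$ with respect to $\omega_0$ and $\omega_1$. Diagonalizing $\omega_1$ with respect to $\omega_0$, one finds that the second variation of $G$ is
$$\int_X|V_0-V_1|^2_{\omega_1}\,d\nu-\int_X(\tr_{\omega_0}\omega_1-a-b)\,|\partial\psi|^2_{\omega_0}\,d\nu .$$
The standard formulas for $\sM$ and $J_{\beta_0}$ contain analogous terms in $|\partial\psi|^2_{\omega_0}$, and at a solution these terms cancel. So the Hessian of $\sF_s$ at a solution is
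$$\int_X\Big(|\overline\partial V_0|^2_{\omega_0}+st\,|V_0-V_1|^2_{\omega_1}+(1-s)c\,|V_0|_{\beta_0}^2\Big)d\nu .$$
For $s<1$ this vanishes only if $\psi$ is constant.

For $s=1$, it can vanish only if $V_0$ is holomorphic. In that case the gradient flow of $\psi$ consists of automorphisms, and takes solutions to solutions. If $\psi$ were not constant, the flow would concentrate $\nu$ on the zero set of $V_0$, which has measure zero. This contradicts the entropy bound.

The linearization is thus invertible modulo constants for every $s$. By the implicit function theorem and compactness, the solution set is a finite covering of $[0,1]$. It has exactly one point over $s=0$, hence exactly one over $s=1$. This proves Proposition \ref{tool}. \qed

\end{document}
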